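# Universality and undecidability for the irreducible components of module varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** To each finitely presented algebra $R$ we attach a finite dimensional algebra $\Lambda$, and we determine all irreducible components of the varieties of $\Lambda$-modules for an explicit family of dimension vectors. Apart from an explicit list of rational components, they correspond bijectively to the components of the representation varieties of $R$. Over any algebraically closed field that is not algebraic over a finite field, this yields a single algebra for which the component problem is undecidable. Every stable birational type over the prime field occurs among its components, and counting them in a given dimension is NEXP-hard. Over a tame algebra, by contrast, the components are unirational and separated by finitely many numerical invariants.

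## 1. Introduction and notation

Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field $K$. A main purpose of the parametrizing varieties of Huisgen-Zimmermann [12] is to address the *component problem*: given a quiver and relations for $\Lambda$, describe the irreducible components of its module varieties, and their generic modules, as the dimension vector $\mathbf d$ varies. For a single $\mathbf d$, elimination theory finds the components in principle. What is wanted is a description uniform in $\mathbf d$. We show that no effective description of this kind exists in general, and we construct one algebra that witnesses the failure.

The known solutions concern special classes of algebras. For hereditary algebras the varieties are irreducible, and the generic modules are governed by the work of Kac [13] and Schofield [17]. Crawley-Boevey and Schröer [5] extended generic decomposition to arbitrary algebras. For truncated path algebras the components are rational and determined by their generic radical layerings; see Babson, Huisgen-Zimmermann and Thomas [1] and Goodearl and Huisgen-Zimmermann [10]. For gentle algebras they are determined by the ranks of the arrows [9].

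In the opposite direction, every affine variety is a variety of uniserial modules over a suitable algebra [11]. Further universality theorems hold for quiver Grassmannians [16] and for singularities of moduli spaces [19]. The closest predecessor of our first step is the theorem of Neeman, Ranicki and Schofield [14] that finitely presented algebras are Morita equivalent to universal localizations of finite dimensional ones. It places the representations of a finitely presented algebra in an *open subset* of a module variety, but gives no control over the components missing that subset. Our main task is to control all components.

Here is a condensed version of Theorems 2.3 and 3.4.

**Theorem.** (A) *For each finitely presented $K$-algebra $R$ there is an explicit finite dimensional algebra $\Lambda$, with explicit dimension vectors $\mathbf d(m)$, $m\ge1$, having the following property. The irreducible components of $\operatorname{Rep}_{\mathbf d(m)}(\Lambda)$ consist of $(m+1)^2$ explicit rational varieties and one further component for each component $Z$ of $\operatorname{Rep}_m(R)$. The latter is stably birational to $Z$.*

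(B) *Suppose $K$ is not algebraic over a finite field. There are a finite dimensional algebra $\Lambda_0$ and dimension vectors $\mathbf d(n,\ell)$, polynomial in $n$ and $\ell$, such that:*

- *every irreducible component of every affine variety defined over the prime field is stably birational to a component of some $\operatorname{Rep}_{\mathbf d(n,\ell)}(\Lambda_0)$;*
- *no algorithm decides, given $n$, whether the components of the varieties $\operatorname{Rep}_{\mathbf d(n,\ell)}(\Lambda_0)$, $\ell>n$, are all rational;*
- *counting the components of $\operatorname{Rep}_{\mathbf d}(\Lambda_0)$, for $\mathbf d$ given in binary, is NEXP-hard. In particular, it cannot be done in polynomial time.*

The idea behind (A) is as follows. Homogenizing the relations of $R$ creates degenerate solutions whose geometry is unknown. We relax each homogenized relation by a term involving a large matrix $u$, and subject $u$ to a square linear system. Near a general nondegenerate solution this system forces $u=0$, so the relations of $R$ remain in force. At a degenerate solution the system can acquire an inhomogeneous term, which releases $u$. A dimension count then puts every degenerate solution into one of the explicit components.

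Our method does not remove these explicit components, and we leave open whether irreducibility itself is undecidable. In Section 4 we use a recent theorem of Chen, Chen, Wen and Xia [4] to show that no tame algebra is universal in the sense of (B).

Throughout, varieties are reduced but may be reducible. Two irreducible varieties are *stably birational* if they become birational after multiplication by affine spaces. The product $pq$ of paths means "first $q$, then $p$". We write $s(p)$ and $e(p)$ for the starting and end points of $p$, and we use the same letter for an arrow and its matrix.

For an algebra given by a finite quiver and relations, $\operatorname{Rep}_{\mathbf d}$ is the variety of tuples of matrices, one for each arrow, that satisfy the relations and have the sizes prescribed by $\mathbf d$. Put $\operatorname{GL}_{\mathbf d}=\prod_i\operatorname{GL}_{d_i}$. The variety $\mathbf{Mod}_{\mathbf d}(\Lambda)$ of [12] is the bundle $\operatorname{GL}_{|\mathbf d|}\times^{\operatorname{GL}_{\mathbf d}}\operatorname{Rep}_{\mathbf d}(\Lambda)$. By [12, Proposition 2.5], the components of $\operatorname{Rep}_{\mathbf d}(\Lambda)$ therefore correspond bijectively to those of the projective variety $\mathrm{GRASS}_{\mathbf d}(\Lambda)$.

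## 2. Finite dimensional algebras with prescribed components

We homogenize a finitely presented algebra in 2.A and construct the finite dimensional algebra in 2.B. The dimension estimates follow in 2.C, and the components are determined in 2.D.

### 2.A. Homogenizing the relations

Let $R=KQ/\langle F\rangle$, where $Q$ is a finite quiver and $F\subseteq KQ$ is a finite set. The ideal need not be admissible. Every finitely presented algebra, together with a complete set of orthogonal idempotents, has this form.

We may assume that each $f\in F$ is a linear combination of paths of length at most $2$ with common starting and end points. To arrange this, multiply by vertex idempotents and introduce new arrows as names for subpaths. The representation varieties do not change. Fix a dimension vector $\mathbf m=(m_i)\ne0$ for $Q$.

Let $\Delta$ be the quiver with three vertices $i_0,i_1,i_2$ and two arrows
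$$z_i':i_0\to i_1,\qquad z_i'':i_1\to i_2$$
for each vertex $i$ of $Q$, and with two arrows
$$x':i_0\to j_1,\qquad x'':i_1\to j_2$$
for each arrow $x:i\to j$ of $Q$. Let $\mathcal Z$ be the set of all $z_i'$ and $z_i''$. Put $m_z=m_i$ for $z\in\{z_i',z_i''\}$.

For $f\in F$, define $\tilde f\in K\Delta$ by replacing the paths of lengths $0,1,2$ in $f$ as follows:
$$e_i\mapsto z_i''z_i',\qquad x\mapsto z_{e(x)}''x',\qquad yx\mapsto y''x'.$$
Let $\mathcal R$ consist of the $\tilde f$ and the elements $x''z_{s(x)}'-z_{e(x)}''x'$.

Give each of $i_0,i_1,i_2$ the dimension $m_i$. Denote by $Y$ the variety of representations of $\Delta$ with these dimensions that satisfy $\mathcal R$. Let $Y^\circ\subseteq Y$ be the open subset on which all $z\in\mathcal Z$ are invertible.

**Observation 2.1.** $Y^\circ\cong\operatorname{Rep}_{\mathbf m}(R)\times\operatorname{GL}_{\mathbf m}\times\operatorname{GL}_{\mathbf m}$.

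*Proof.* For an arrow $x:i\to j$, set $x=(z_j')^{-1}x'$. The relation $x''z_i'=z_j''x'$ says that $x''=z_j''z_j'\,x\,(z_i')^{-1}$. With these substitutions, $\tilde f=z_{e(f)}''z_{e(f)}'f$. $\square$

### 2.B. The algebra $\Lambda(R)$

**Definition 2.2 and comments.** Enlarge $\Delta$ to a quiver $\Gamma$ by adding four vertices $\alpha,\beta,\gamma,\delta$ and the following arrows:

- $b_1,\dots,b_6:\alpha\to\beta$, $\ u:\beta\to\gamma$, and $a_1,\dots,a_6:\gamma\to\delta$;
- $v_z:\alpha\to s(z)$ and $c_z:s(z)\to\delta$, for each $z\in\mathcal Z$;
- $q_\rho:s(\rho)\to\beta$ and $p_\rho:\gamma\to e(\rho)$, for each $\rho\in\mathcal R$.

Let $\Lambda(R)$ be $K\Gamma$ modulo the relations
$$zv_z=0\qquad(z\in\mathcal Z),\tag{I}$$
$$\sum_{j=1}^6a_jub_j=\sum_{z\in\mathcal Z}c_zv_z,\tag{II}$$
$$\rho=p_\rho uq_\rho\qquad(\rho\in\mathcal R).\tag{III}$$
The quiver $\Gamma$ has no path of length $5$, and the relations involve only paths of length at least $2$. Hence $\Lambda(R)$ is finite dimensional with Gabriel quiver $\Gamma$, and its radical $J$ satisfies $J^5=0$.

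Let $\mathbf d(\mathbf m,t)$ be the dimension vector with value $m_i$ at $i_0,i_1,i_2$ and value $t$ at $\alpha,\beta,\gamma,\delta$. Finally, put
$$\kappa=3(|\mathcal R|+1),\qquad \mu=\max_i m_i .$$

**Theorem 2.3.** *Let $t\ge\kappa\mu^2$. The following is a complete list, without repetitions, of the irreducible components of $\operatorname{Rep}_{\mathbf d(\mathbf m,t)}(\Lambda(R))$.*

(1) *For each tuple $\mathbf k=(k_z)_{z\in\mathcal Z}$ with $0\le k_z\le m_z$, a rational component $C_{\mathbf k}$. Generically on $C_{\mathbf k}$, the matrix $u$ is invertible, $\operatorname{rk}z=m_z-k_z$, and $\operatorname{rk}v_z=k_z$.*

(2) *For each irreducible component $Z$ of $\operatorname{Rep}_{\mathbf m}(R)$, a component $\widehat Z$ on which $u$ and all $v_z$ vanish. It is birational to the product of $Z$ with an affine space.*

We call the $C_{\mathbf k}$ the *standard components*. There are $\prod_i(m_i+1)^2$ of them. Part (A) of the introductory theorem is the case where $Q$ has one vertex and $t=\kappa m^2$.

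### 2.C. Dimension estimates

Write $X=\operatorname{Rep}_{\mathbf d(\mathbf m,t)}(\Lambda(R))$, and let $\varepsilon$ be the number of scalar equations in (III). Since $\varepsilon\le|\mathcal R|\mu^2$, our hypothesis gives
$$t\ge3(\varepsilon+\mu).\tag{$*$}$$

Each relation in (I) defines a variety of complexes, whose components are well known [6]. We recall what we need. For $0\le k\le m\le t$, put
$$B_{m,k}=\{(z,v)\in K^{m\times m}\times K^{m\times t}\mid zv=0,\ \operatorname{rk}z\le m-k,\ \operatorname{rk}v\le k\}.$$
The triples $(U,z,v)$ with $\dim U=k$ and $\operatorname{Im}v\subseteq U\subseteq\operatorname{Ker}z$ form a vector bundle over a Grassmannian. This bundle maps birationally onto $B_{m,k}$, because $U=\operatorname{Ker}z$ generically. So $B_{m,k}$ is irreducible and rational, of dimension $m^2-k^2+kt$, and both rank bounds are attained generically. The locus $v=0$ has dimension $m^2-k^2$, and hence codimension $kt$.

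Set
$$W_{\mathbf k}=\prod_{z\in\mathcal Z}B_{m_z,k_z}\times\mathbb A,\qquad X_{\mathbf k}=X\cap W_{\mathbf k},$$
where $\mathbb A$ is the affine space of matrices for all arrows other than the $z$ and $v_z$. Then $X$ is the union of the closed sets $X_{\mathbf k}$. Inside the irreducible variety $W_{\mathbf k}$, the set $X_{\mathbf k}$ is cut out by the $t^2+\varepsilon$ equations (II) and (III). By Krull's principal ideal theorem,
$$\text{each component of }X_{\mathbf k}\text{ has codimension at most }t^2+\varepsilon\text{ in }W_{\mathbf k}.\tag{$\dagger$}$$

Let $H$ be the $6t\times t$ matrix obtained by stacking $ub_1,\dots,ub_6$. The left side of (II) is $(a_1\ \cdots\ a_6)H$. Call a point *good* if $H$ and all the $uq_\rho$ are injective. This is an open condition.

**Lemma 2.4.** *The good points of $X_{\mathbf k}$ form a nonempty irreducible rational variety. Its closure $C_{\mathbf k}$ has the generic ranks stated in Theorem 2.3(1).*

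*Proof.* Forget the matrices $a_j$ and $p_\rho$. The remaining coordinates range over the product of $\prod_zB_{m_z,k_z}$ with an affine space. Goodness defines an open subset of this product. It is nonempty: take $u=b_1=1$ and all $q_\rho$ injective.

Over this open subset, (II) and (III) are affine linear equations in the $a_j$ and $p_\rho$. Their linear parts are surjective, because $H$ and the $uq_\rho$ are injective. So the good points form a Zariski locally trivial bundle of affine spaces over the open subset. All assertions follow. $\square$

**Lemma 2.5.** (1) *The points of $X_{\mathbf k}$ that are not good and have $u\ne0$ form a set of codimension greater than $t^2+\varepsilon$ in $W_{\mathbf k}$.*

(2) *If $\mathbf k\ne0$, the same holds for the points of $X_{\mathbf k}$ with $u=0$.*

*Proof.* Among the equations of $X_{\mathbf k}$ in $W_{\mathbf k}$ we use only (II). This is why nothing needs to be known about $Y$.

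(1) Let $W(r,s)$ be the set of points of $W_{\mathbf k}$ that satisfy (II) and have $\operatorname{rk}u=r$ and $\operatorname{rk}H=s$. Here $s\le\min(6r,t)$. We impose these conditions one at a time.

The condition $\operatorname{rk}u=r$ has codimension $(t-r)^2$. For fixed $u$, the linear map $(b_j)\mapsto H$ is onto $\operatorname{Hom}_K(K^t,(\operatorname{Im}u)^6)$, so $\operatorname{rk}H=s$ has codimension $(6r-s)(t-s)$. When everything except the $a_j$ is fixed, the solution set of (II) is empty or has codimension $ts$. Therefore $W(r,s)$ has codimension at least $t^2+\eta(r,s)$, where
$$\begin{aligned}\eta(r,s)&=(t-r)^2+(6r-s)(t-s)+ts-t^2\\&=r^2+4rt-s(6r-s)\\&=(t-r)^2+(t-s)(6r-t-s).\end{aligned}$$
The points in question fall into three cases.

*Case 1: $1\le r\le t/3$.* Here $s(6r-s)\le9r^2\le3rt$. Hence $\eta(r,s)\ge rt\ge t>\varepsilon$.

*Case 2: $r>t/3$ and $s<t$.* Here $6r-t-s\ge6r-2t+1>0$. Since $t\ge3$,
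$$\eta(r,s)\ge(t-r)^2+6r-2t+1=(t-r-3)^2+4t-8\ge t>\varepsilon.$$

*Case 3: $r>t/3$, $s=t$, and some $uq_\rho$ is not injective.* We have $\eta(r,t)\ge0$, and $q_\rho$ does not occur in the definition of $W(r,t)$. Let $m\le\mu$ be the dimension at $s(\rho)$. For fixed $u$, non-injectivity of $uq_\rho$ is a condition on $q_\rho$ of codimension
$$r-m+1>t/3-\mu\ge\varepsilon,$$
where the last step uses $(*)$. This proves (1).

(2) The condition $u=0$ has codimension $t^2$ and turns (II) into $\sum_zc_zv_z=0$. Choose $z$ with $k_z>0$. The locus $v_z=0$ has additional codimension $k_zt\ge t$. Where $v_z\ne0$, the equation has no solution $c_z$ or imposes $t\cdot\operatorname{rk}v_z\ge t$ independent conditions on $c_z$. In both cases the total codimension is at least $t^2+t>t^2+\varepsilon$. $\square$

### 2.D. The components, and first consequences

*Proof of Theorem 2.3.* By $(\dagger)$ and Lemma 2.5, a component of $X_{\mathbf k}$ contains a good point, except possibly when $\mathbf k=0$ and $u$ vanishes on the component. Lemma 2.4 therefore gives
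$$X_{\mathbf k}=C_{\mathbf k}\quad(\mathbf k\ne0),\qquad X_0=C_0\cup D,$$
where $D\subseteq X$ is the locus on which $u$ and all $v_z$ vanish.

When $u$ and the $v_z$ vanish, (I) and (II) hold automatically and (III) becomes $\rho=0$. Thus $D=Y\times\mathbb A'$, where $\mathbb A'$ is the affine space of the matrices $a_j,b_j,c_z,p_\rho,q_\rho$.

Consider a point of $D$ at which some $z\in\mathcal Z$ is singular. It lies in $X_{\mathbf k}$ for the tuple with $k_z=1$ and all other entries zero. Hence it lies in $C_{\mathbf k}$. We conclude that
$$X=\bigcup_{\mathbf k}C_{\mathbf k}\ \cup\ (Y^\circ\times\mathbb A').$$
By Observation 2.1, the components of $Y^\circ\times\mathbb A'$ are the sets $Z\times\operatorname{GL}_{\mathbf m}^2\times\mathbb A'$, where $Z$ runs through the components of $\operatorname{Rep}_{\mathbf m}(R)$. Let $\widehat Z$ denote their closures. It remains to exclude inclusions among the $C_{\mathbf k}$ and the $\widehat Z$.

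If $C_{\mathbf k}\subseteq C_{\mathbf k'}$, the generic ranks give $m_z-k_z\le m_z-k_z'$ and $k_z\le k_z'$, so $\mathbf k=\mathbf k'$. There are no inclusions among the $\widehat Z$, since they are the closures of the components of a locally closed set. No $C_{\mathbf k}$ lies in a $\widehat Z$, because $u$ vanishes on $\widehat Z$. No $\widehat Z$ lies in a $C_{\mathbf k}$ with $\mathbf k\ne0$, because all $z\in\mathcal Z$ are generically invertible on $\widehat Z$.

To compare $\widehat Z$ with $C_0$, consider the linear operator
$$\Theta:K^{t\times t}\to K^{t\times t},\qquad w\mapsto\sum_ja_jwb_j .$$
Its determinant is a regular function on $X$. On $C_0$ all $v_z$ vanish, so (II) reads $\Theta(u)=0$. As $u\ne0$ generically, $\det\Theta$ vanishes on $C_0$. On $\widehat Z$ the matrices $a_j,b_j$ are unrestricted, and $\Theta$ is the identity when $a_1=b_1=1$ and the other $a_j$ are zero. Hence $\widehat Z\not\subseteq C_0$. $\square$

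**Example 2.6.** Let $R=K\langle x,y\rangle/\langle xy-yx-1\rangle$. The relations of $\Lambda(R)$ have integer coefficients and do not depend on $K$. In characteristic zero, $R$ has no nonzero finite dimensional module, so $\operatorname{Rep}_{\mathbf d(m,\kappa m^2)}(\Lambda(R))$ has exactly $(m+1)^2$ components for every $m$. In characteristic $p$ it has more precisely when $p$ divides $m$. Thus one quiver with relations has exceptional component counts at every prime.

Our first undecidability result holds over every $K$. It uses a theorem of Slobodskoi [18] (see also [3, Section 2]): *there is a finitely presented group $G$ for which no algorithm decides whether a given word is trivial in all finite quotients of $G$.*

**Corollary 2.7.** *No algorithm decides, given a finite presentation of an algebra $R$ with integer coefficients, whether $\operatorname{Rep}_{\mathbf d(m,\kappa m^2)}(\Lambda(R))$ has exactly $(m+1)^2$ irreducible components for all $m\ge1$.*

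*Proof.* For a word $w$ in the generators of $G$, obtain $R_w$ from $KG$ by adjoining free generators $x_1,x_2,y_1,y_2$ and imposing the relation
$$x_1(w-1)y_1+x_2(w-1)y_2=1 .$$
On a nonzero finite dimensional $R_w$-module, $w$ acts nontrivially. Finitely generated linear groups are residually finite by Malcev's theorem, so $w$ is then nontrivial in a finite quotient of $G$.

Conversely, suppose $w$ is nontrivial in a quotient of finite order $m$. On the regular representation of that quotient, $w-1$ has rank at least $\lceil m/2\rceil$. The identity is a sum of two matrices of rank at most $\lceil m/2\rceil$, so the new relation can be solved.

By Theorem 2.3, nonstandard components occur for some $m$ if and only if $w$ is nontrivial in some finite quotient. $\square$

## 3. A single universal algebra

In this section $K$ is not algebraic over a finite field, so it contains an element $\zeta\ne0$ of infinite multiplicative order. We construct one finitely presented algebra whose dimension vectors serve as inputs to a computation, and then apply Theorem 2.3.

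### 3.A. Labelled tilings as modules

**Definition 3.1.** A *tile system* is a finite set of unit squares $\tau$. Each has a color on each of its sides $W,E,S,N$, and comes with a closed subvariety $Z_\tau\subseteq(K^2)^4$. One color $\partial$ is distinguished. Some of the tiles whose south color is $\partial$ and whose west color is not $\partial$ are designated as *input tiles*.

Let $1\le n<\ell$. An *$(n,\ell)$-tiling* covers an $\ell\times\ell$ square by translates of tiles, subject to three conditions:

- colors agree along common edges;
- an edge has color $\partial$ if and only if it lies on the boundary of the square;
- exactly $n$ cells carry input tiles.

A *labelling* of a tiling assigns an element of $K^2$ to each edge, so that the four labels around a cell with tile $\tau$ form a point of $Z_\tau$. The labellings of a tiling form an affine variety. Let $\mathcal X(n,\ell)$ be the disjoint union of these varieties over all $(n,\ell)$-tilings.

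**Proposition 3.2.** *For each tile system there is a finitely presented algebra $R$, with a complete set of five orthogonal idempotents, such that*
$$\operatorname{Rep}_{\mathbf m(n,\ell)}(R)\cong\mathcal X(n,\ell)\times\prod_{i=2}^5\operatorname{GL}_{m_i}$$
*for $1\le n<\ell$, where*
$$\mathbf m(n,\ell)=\bigl(1,\ \ell-1,\ n,\ \ell-1-n,\ (\ell-1)^2\bigr).$$

*Proof.* The generators of $R$ are $x,x^*,y,y^*,g^{\pm1},h^{\pm1}$, an element $\pi_\tau$ for each tile, and four pairs $\lambda_W,\lambda_E,\lambda_S,\lambda_N$. Let $W_c$ be the sum of the $\pi_\tau$ over the tiles with west color $c$, and define $E_c,S_c,N_c$ similarly. We impose the following relations.

(a) The $\pi_\tau$ are orthogonal idempotents with sum $1$. The $\pi_\tau$, $g$, $h$ and the eight entries of the $\lambda$'s commute with each other. Moreover, $\pi_\tau f(\lambda_W,\lambda_E,\lambda_S,\lambda_N)=0$ for $f$ in a finite set of equations for $Z_\tau$.

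(b) For the horizontal direction,
$$gx=\zeta xg,\qquad hx=xh,\qquad(g-1)W_\partial=0,$$
$$x^*x=1-E_\partial,\qquad xx^*=1-W_\partial,\qquad xE_\partial=0,\qquad x^*W_\partial=0,$$
$$xE_c=W_cx\quad(c\ne\partial),\qquad x\lambda_E=\lambda_Wx .$$

(c) The relations (b), with $(x,x^*,g,h,W,E)$ replaced by $(y,y^*,h,g,S,N)$.

(d) $xy=yx$.

Let $\iota$ be the sum of the $\pi_\tau$ over the input tiles. The five idempotents are, in order,
$$W_\partial S_\partial,\quad W_\partial(1-S_\partial),\quad\iota,\quad(1-W_\partial)S_\partial-\iota,\quad(1-W_\partial)(1-S_\partial).$$

Let $V$ be a module with dimension vector $\mathbf m(n,\ell)$. Then $\dim V=\ell^2$ and $\dim W_\partial V=\dim S_\partial V=\ell$. By (b),
$$\operatorname{Im}x=(1-W_\partial)V,\qquad \operatorname{Ker}x=E_\partial V .$$
For $\xi,\eta\in K^*$, let $V(\xi,\eta)$ be the joint generalized eigenspace of $(g,h)$. It is stable under the $\pi_\tau$, and $x$ maps it into $V(\zeta\xi,\eta)$. Hence
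$$V(\xi,\eta)=W_\partial V(\xi,\eta)\oplus xV(\zeta^{-1}\xi,\eta),$$
and the first summand vanishes for $\xi\ne1$.

Suppose $V(\xi,\eta)\ne0$ and $\xi\notin\{1,\zeta,\zeta^2,\dots\}$. Then $V(\zeta^{-j}\xi,\eta)\ne0$ for all $j\ge0$, which is impossible since $\zeta$ has infinite order. The same argument applies to $\eta$. So $V$ is the direct sum of the spaces $V_{ij}=V(\zeta^i,\zeta^j)$ with $i,j\ge0$, and
$$V_{i+1,j}=xV_{ij},\quad V_{i,j+1}=yV_{ij},\quad W_\partial V=\bigoplus_jV_{0j},\quad S_\partial V=\bigoplus_iV_{i0}.$$

In particular, $V_{00}=W_\partial S_\partial V=K$. Let $v$ be its standard basis vector. Then $v_{ij}=x^iy^jv$ spans $V_{ij}$. The dimensions of $W_\partial V$ and $S_\partial V$ force $x^\ell v=y^\ell v=0$. Since $\dim V=\ell^2$, the $v_{ij}$ with $0\le i,j<\ell$ form a basis.

Each $v_{ij}$ is fixed by exactly one $\pi_\tau$ and is an eigenvector of the $\lambda$'s, with tuple of eigenvalues in $Z_\tau$. Place this tile and these labels in cell $(i,j)$. The descriptions of $W_\partial V$, $S_\partial V$, $\operatorname{Ker}x$ and $\operatorname{Ker}y$ show that $\partial$ appears exactly on the boundary. The last line of (b), and its analogue in (c), show that colors and labels agree on interior edges. There are $\dim\iota V=n$ input tiles. Thus we obtain a point of $\mathcal X(n,\ell)$.

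Conversely, a labelled tiling defines a module with basis $(v_{ij})$. The elements $x,y$ act as forward shifts, $x^*,y^*$ as backward shifts, and the other generators diagonally. Relations (a)–(d) hold by inspection. The actions of $x^*$ and $y^*$ are forced by (b) and (c).

So a point of $\operatorname{Rep}_{\mathbf m(n,\ell)}(R)$ amounts to a labelled tiling together with bases of the last four vertex spaces, formed by the $v_{ij}$ in lexicographic order. The vectors $v_{ij}$, and the matrices of the generators in this basis, depend regularly on the point. In particular the tiling is locally constant, and both directions of the correspondence are morphisms. $\square$

### 3.B. Computations as labelled tilings

By a *system* we mean a finite list of variables together with finitely many expressions in these variables, built from $0,1,+,-,\times$. Its *variety* is the common zero set of the expressions over $K$.

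Enumerate the Turing machines, and let $\psi_e$ be the partial function from $\mathbb N$ to systems computed by the $e$-th machine. Put
$$\langle e,j\rangle=2^e(2j+1).$$

**Lemma 3.3.** *There is a tile system with the following properties, for $n=\langle e,j\rangle$.*

(1) *If $\psi_e(j)$ is undefined, then $\mathcal X(n,\ell)=\varnothing$ for all $\ell>n$.*

(2) *If $\psi_e(j)$ is defined, then $\mathcal X(n,\ell)$ is isomorphic to the variety of $\psi_e(j)$ for all $\ell\ge\ell_0(e,j)$. For fixed $e$, the threshold $\ell_0(e,j)$ is bounded by a polynomial in $j$ and the running time of the $e$-th machine on $j$.*

*Proof.* We add scalar labels to the usual simulation of Turing machines by tiles [7].

Consider a deterministic one-tape machine in which each tape cell also stores an element of $K$, and the head carries one more in a register. All these scalars are initially zero, and they never influence the state, the written symbols or the motion of the head. With each transition the machine may perform one of the following operations:

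- set the register to $0$ or $1$;
- copy the register to the current cell, or conversely;
- replace the register by its sum, difference or product with the scalar in the current cell;
- *guess*, by putting an arbitrary element of $K$ into the register;
- *test*, by requiring the register to be zero.

There is such a machine that acts as follows on the input $\langle e,j\rangle$, written in unary. It first simulates the $e$-th machine on $j$. If a system is produced, it guesses one scalar for each variable, evaluates and tests each expression, and halts. For fixed $e$, its running time is polynomial in $j$ and the simulated time.

We now describe the tiles. The color of an interior horizontal edge records a tape symbol, together with the state if the head is there. Its label records the scalar in that cell, together with the register if the head is there. The bottom row produces the initial configuration: the head at the corner, then the input tiles, then blanks. The colors between its tiles enforce this order.

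Each intermediate row performs one step, and copies a halting configuration unchanged. In these rows, the color of an interior vertical edge is neutral unless the head crosses it. In that case the color records the new state and the direction of motion, and the label records the register. The top row fits only above a halting configuration. The varieties $Z_\tau$ express the scalar operations and the copying of untouched scalars, and they set all unused label coordinates to zero.

By determinism, each row is forced by the rows below it. So no tiling exists if the machine does not halt. If it halts after $s$ steps, there is exactly one tiling for every $\ell\ge n+s+3$. The guessed scalars occur among its labels, all other labels are polynomial functions of them, and the only constraints on them are the tests. Hence the variety of labellings is isomorphic to the variety of $\psi_e(j)$. $\square$

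### 3.C. The algebra $\Lambda_0$

Let $R_0$ be the algebra that Proposition 3.2 attaches to this tile system, and put $\Lambda_0=\Lambda(R_0)$. Its quiver is acyclic with $19$ vertices, and $J^5=0$. For $1\le n<\ell$, set
$$\mathbf d(n,\ell)=\mathbf d\bigl(\mathbf m(n,\ell),\,\kappa\ell^4\bigr),\qquad \sigma(n,\ell)=\prod_{i=1}^5\bigl(m_i(n,\ell)+1\bigr)^2 .$$
The entries of $\mathbf m(n,\ell)$ are at most $\ell^2$, so Theorem 2.3 applies. The number of standard components is $\sigma(n,\ell)$.

**Theorem 3.4.** (1) *Let $V$ be any affine variety defined by equations over the prime field. For suitable $n$ and $\ell$, the nonstandard components of $\operatorname{Rep}_{\mathbf d(n,\ell)}(\Lambda_0)$ correspond bijectively to the components of $V$. Corresponding components are stably birational.*

(2) *No algorithm decides, given $n$, whether $\operatorname{Rep}_{\mathbf d(n,\ell)}(\Lambda_0)$ has exactly $\sigma(n,\ell)$ components for every $\ell>n$. Nor does any algorithm decide whether all components of these varieties are rational, or whether all are unirational.*

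(3) *It is NEXP-hard to decide, given $\mathbf d$ and $N$ in binary, whether $\operatorname{Rep}_{\mathbf d}(\Lambda_0)$ has more than $N$ components. Hence the number of components cannot be computed in time polynomial in $\log|\mathbf d|$.*

(4) *There is a constant $c>0$ such that $\operatorname{Rep}_{\mathbf d}(\Lambda_0)$ has at least $2^{|\mathbf d|^c}$ components for infinitely many $\mathbf d$.*

*Proof.* By Theorem 2.3 and Proposition 3.2, the nonstandard components of $\operatorname{Rep}_{\mathbf d(n,\ell)}(\Lambda_0)$ correspond bijectively to the components of $\mathcal X(n,\ell)$, with the same stable birational types. We apply Lemma 3.3 to four choices of $e$.

(1) Let $\psi_e$ be constant, with value a system defining $V$.

(2) Let $P\subseteq\mathbb N$ be recursively enumerable but not recursive. For $j\in P$, let $\psi_e(j)$ be an affine Weierstrass equation of a fixed elliptic curve over the prime field. For $j\notin P$, leave $\psi_e(j)$ undefined. Put $n=\langle e,j\rangle$.

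If $j\notin P$, then for every $\ell$ all components are standard, hence rational. If $j\in P$, then for large $\ell$ there is one further component. It maps dominantly, by a rational map, to an elliptic curve, so it is not unirational by Lüroth's theorem. Each of the three algorithms would therefore decide membership in $P$.

(3) By padding, there is an NEXP-complete language $L$ accepted nondeterministically in time $2^{O(|w|)}$ on words $w$. Encode $w$ by the integer $j$ with binary expansion $1w$. The time bound is then polynomial in $j$.

The Cook–Levin construction produces, in time polynomial in $j$, a Boolean formula in conjunctive normal form that is satisfiable if and only if $w\in L$. Translate it into a system, with an equation $T^2-T=0$ for each variable $T$ and one product equation for each clause. Call this system $\psi_e(j)$. Its variety is nonempty if and only if $w\in L$.

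Put $n=\langle e,j\rangle$, and let $\ell$ be the value at $j$ of a fixed polynomial exceeding both $n$ and $\ell_0(e,j)$. Then $w\in L$ if and only if $\operatorname{Rep}_{\mathbf d(n,\ell)}(\Lambda_0)$ has more than $\sigma(n,\ell)$ components. The binary expansions of $\mathbf d(n,\ell)$ and $\sigma(n,\ell)$ are computable in time polynomial in $|w|$. This proves hardness. The last assertion follows because $\mathrm P\ne\mathrm{NEXP}$, by the time hierarchy theorem.

(4) Let $\psi_e(j)$ define $\{0,1\}^j$. We obtain $2^j$ nonstandard components, with $|\mathbf d|$ bounded by a polynomial in $j$. $\square$

## 4. Comparison with tame algebras

The behavior in parts (1) and (4) of Theorem 3.4 is impossible for tame algebras. The argument is a variant of the stratifications of Bongartz [2] and Richmond [15].

Recall that $\Lambda$ has *representation dimension at most three* if some generator-cogenerator $T$ satisfies $\operatorname{gl.dim}\operatorname{End}_\Lambda(T)\le3$. By Auslander's criterion (see [8, Lemma 2.1]), each finite dimensional module $M$ then has an exact sequence
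$$0\to T_1\to T_0\to M\to0,\qquad T_0,T_1\in\operatorname{add}T,$$
that remains exact under $\operatorname{Hom}_\Lambda(T,-)$.

**Proposition 4.1.** *Suppose $\Lambda$ has representation dimension at most three. Let $U_1,\dots,U_s$ be the pairwise nonisomorphic indecomposable summands of such a module $T$. Each component of $\operatorname{Rep}_{\mathbf d}(\Lambda)$ is unirational, and is determined by the generic values on it of the functions*
$$h_i(M)=\dim\operatorname{Hom}_\Lambda(U_i,M).$$
*In particular, there are at most $\prod_i(1+|\mathbf d|\dim U_i)$ components.*

*Proof.* Fix $\mathbf h=(h_i)$, and let $S_{\mathbf h}\subseteq\operatorname{Rep}_{\mathbf d}(\Lambda)$ be the locus where the functions take these values. Suppose it is nonempty.

For $M\in S_{\mathbf h}$, bases of the spaces $\operatorname{Hom}_\Lambda(U_i,M)$ give a right $\operatorname{add}T$-approximation
$$T_0=\bigoplus_iU_i^{h_i}\longrightarrow M.$$
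Its kernel $T_1$ differs from the kernel of a minimal approximation by a summand in $\operatorname{add}T$. Hence $T_1\in\operatorname{add}T$, and
$$h_i(T_1)=h_i(T_0)-h_i .$$
The Cartan matrix $(h_i(U_j))$ is invertible, since $\operatorname{End}_\Lambda(T)$ has finite global dimension. So $T_1$ is determined up to isomorphism by $\mathbf h$.

For any monomorphism $f:T_1\to T_0$, left exactness gives $h_i(\operatorname{Coker}f)\ge h_i$. By upper semicontinuity, the monomorphisms for which equality holds for all $i$ form an open subset $O$ of $\operatorname{Hom}_\Lambda(T_1,T_0)$.

The pairs consisting of $f\in O$ and bases of the vertex spaces of $\operatorname{Coker}f$ form a Zariski locally trivial $\operatorname{GL}_{\mathbf d}$-bundle over $O$. This irreducible rational variety maps onto $S_{\mathbf h}$. Thus $S_{\mathbf h}$ is irreducible and unirational.

Finally, $0\le h_i\le|\mathbf d|\dim U_i$. So finitely many $S_{\mathbf h}$ cover $\operatorname{Rep}_{\mathbf d}(\Lambda)$, and each component is the closure of one of them. $\square$

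The recent preprint [4, Theorem 1.3] proves that *every tame algebra over an algebraically closed field has representation dimension at most three*. We use this result only for the first assertion below.

**Corollary 4.2.** *Over a tame algebra, all components of all module varieties are unirational. They are separated by a fixed finite set of Hom-dimensions, and their number grows at most polynomially in $|\mathbf d|$. The algebra $\Lambda_0$ has none of these three properties, and its representation dimension is at least four.*

*Proof.* The assertions on tame algebras follow from Proposition 4.1 and the theorem just quoted. For $\Lambda_0$, unirationality fails by Theorem 3.4(1), and polynomial growth fails by Theorem 3.4(4). Separation by finitely many Hom-dimensions would imply polynomial growth. The bound on the representation dimension now follows from Proposition 4.1. $\square$
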